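# A Syndrome Approach to Compute–Forward

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compute–forward theorem of Lim, Feng, Pastore, Nazer, and Gastpar gives rates at which a linear combination of codewords can be decoded over a memoryless multiple-access channel. This paper gives a short proof. Each user draws an i.i.d. sequence, computes its syndrome under a shared parity-check matrix, and samples a codebook conditionally on that syndrome. The transmitted codewords are then exactly i.i.d. and independent of the matrix. Two union bounds complete the analysis, with no covering lemma, Markov lemma, or output quantization. The argument handles any number of users and linear combinations. It also yields the integer and continuous versions of the theorem, the latter without a continuity assumption on the channel.

**Index Terms:** Compute–forward, linear codes, syndromes, simultaneous decoding, multiple-access channel.

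## I. Introduction

A shared linear code allows a receiver to decode a sum without decoding its terms. Körner and Marton [2] discovered this in source coding, and Nazer and Gastpar [3] turned it into the compute–forward strategy for Gaussian networks. On a general multiple-access channel (MAC) there is an obstacle: a random linear code has uniform symbols, whereas the channel may call for another distribution. The usual remedy, due to Miyake [4] and to Padakandla and Pradhan [5], is multicoding, in which each encoder searches an oversized linear code for a typical word. Lim *et al.* [1] built a general theory on this idea. Their main result is the finite-field compute–forward theorem, restated below as Theorem 1. Their Theorems 2–5 treat integers, real numbers, pairs of combinations, and multiple access.

Multicoding is costly to analyze, because the selected words depend on the shared code and hence on each other. The proof in [1] needs a mismatched covering lemma, a bound on the effect of conditioning on the selected indices, and a packing lemma with five cases. It also needs a Markov lemma for nested linear codes, proved by a second-moment calculation over index tuples sorted by rank. The extension to any number of combinations [6] builds on these lemmas, and the achievability results of [7], [8] rest in turn on this line of work. We know of no earlier proof of the full theorem that avoids them.

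In this paper, the sequences come first and the code is fitted to them:

1. Draw an i.i.d. input sequence for each user.
2. Compute the syndromes of these sequences, using initial rows of one random matrix, and make them part of the code.
3. Sample each codebook from the conditional distribution of the sequence given its syndrome.

Resampling from a conditional distribution does not change the joint law. The transmitted words therefore have exactly the statistics that the covering and Markov lemmas were needed to approximate. It remains to check that few codewords are repeated (Lemma 1) and that the syndromes and channel output determine the desired combinations (Lemma 2). Both checks use only the union bound and the weak law of large numbers.

Several ingredients come from earlier work. Channel codes have been built from source codes with side information by Renes and Renner [9], by Yassaee, Aref, and Gohari [10], and by Muramatsu and Miyake [11], [12]. The last two papers are the closest to ours: they draw the syndrome from its true distribution, as we do, and [12] covers message recovery over a MAC. These constructions define the message by a second hash function and prove it nearly uniform. Independent sampling lets us omit that step. The source code in Lemma 2 descends from [2] and from Csiszár [13], and Lalitha *et al.* [14] used nested linear source codes to compute subspaces. Sorting errors by the subspace on which they vanish is the parity-check form of the partition in [6]. For continuous inputs we condition on fractional parts, as in the dithered probabilistic shaping of Campello, Dadush, and Ling [15]. The contribution here is the short proof obtained by combining these ideas. We claim no new finite-field rates.

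Logarithms are to base two, and $[1:N]=\{1,\dots,N\}$. Alphabets are standard Borel spaces, such as finite sets or $\mathbb R$, and all maps are measurable. We write $p(\cdot|\cdot)$ for the conditional pmf of a finite-valued variable, whatever the alphabet of the conditioning variable. A sequence $u^n$ is treated as a column when a matrix acts on it.

## II. Problem Statement

We use the model of [1]. Fix a memoryless MAC $P_{Y|X_1,\dots,X_K}$, a field $\mathbb F$, a coefficient set $\mathbb A\subseteq\mathbb F$, and a matrix $\mathsf A$ with rows in $\mathbb A^K$. A code of length $n$ and rates $(R_1,\dots,R_K)$ has two parts:

- Encoder $k$ assigns a pair $(u_k^n(m_k),x_k^n(m_k))\in\mathbb F^n\times\mathcal X_k^n$ to each of $N_k=\lceil 2^{nR_k}\rceil$ messages. The map $m_k\mapsto u_k^n(m_k)$ must be injective.
- The decoder observes $Y^n$ and estimates $\sum_k a_ku_k^n(m_k)$ for every row $\boldsymbol a$ of $\mathsf A$.

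The messages are independent and uniform. The rates are *achievable* if, along some sequence of codes, the probability that any estimate is wrong tends to zero. Over $\mathbb F_q$, injectivity requires $R_k\le\log q$, which is assumed throughout.

Rate regions are expressed through auxiliary variables $U_1,\dots,U_K\in\mathbb F$. We write
$$W_{\boldsymbol b}=\sum_k b_kU_k,\qquad W_{\mathcal B}=(W_{\boldsymbol b}:\boldsymbol b\in\mathcal B)$$
for a coefficient vector $\boldsymbol b$ and a set $\mathcal B$ of such vectors.

## III. Main Results

Theorems 1–5 are those of [1], with the same numbering. In each of them the $U_k$ are independent, $X_k=x_k(U_k)$ for arbitrary maps $x_k$, and $Y$ is the resulting channel output.

### A. One Linear Combination of Two Codewords

Let $K=2$, and let $\mathsf A$ consist of one row $\boldsymbol a\ne\mathbf 0$. Each theorem below specifies functions $I_{\mathsf{CF},1}$ and $I_{\mathsf{CF},2}$. Put
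$$\mathcal R_{\mathsf{CF}}(\boldsymbol a)=\{(R_1,R_2):R_k<I_{\mathsf{CF},k}(\boldsymbol a),\ k=1,2\}.$$
Let $\mathcal R_{\mathsf{LMAC},1}$ consist of the pairs that satisfy, for some nonzero $\boldsymbol b\in\mathbb A^2$,
$$
\begin{aligned}
R_1&<\min\{I_{\mathsf{CF},1}(\boldsymbol b),\ I(X_1,X_2;Y)-I_{\mathsf{CF},2}(\boldsymbol b)\},\\
R_2&<I(X_2;Y|X_1),\\
R_1+R_2&<I(X_1,X_2;Y).
\end{aligned}\tag{1}
$$
Define $\mathcal R_{\mathsf{LMAC},2}$ by exchanging the users, and let $\mathcal R_{\mathsf{LMAC}}$ be the union of the two regions.

**Theorem 1 (Finite fields).** *Let $\mathbb F=\mathbb A=\mathbb F_q$. Every pair in $\mathcal R_{\mathsf{CF}}(\boldsymbol a)\cup\mathcal R_{\mathsf{LMAC}}$ is achievable, where*
$$I_{\mathsf{CF},k}(\boldsymbol b)=H(U_k)-H(W_{\boldsymbol b}|Y).$$

**Theorem 2 (Integers).** *The same statement holds for $(\mathbb F,\mathbb A)=(\mathbb R,\mathbb Z)$ when each $U_k$ ranges over a finite set of integers.*

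**Theorem 3 (Real numbers).** *Let $(\mathbb F,\mathbb A)=(\mathbb R,\mathbb Z)$. Suppose that each $U_k$ has a density and that $h(U_k)$ and $H(\lceil U_k\rfloor)$ are finite, where $\lceil\cdot\rfloor$ denotes rounding. Every pair in $\mathcal R_{\mathsf{CF}}(\boldsymbol a)\cup\mathcal R_{\mathsf{LMAC}}$ is achievable, where*
$$I_{\mathsf{CF},k}(\boldsymbol b)=h(U_k)-h(W_{\boldsymbol b}|Y)+\log\gcd(\boldsymbol b).$$

In [1], Theorem 3 also assumes that the law of $Y$ is weakly continuous in $(u_1,u_2)$ almost everywhere. We will not need this.

### B. Several Linear Combinations of $K$ Codewords

**Theorem 4 (Two combinations).** *Let $\mathsf A$ have two linearly independent rows $\boldsymbol a_1,\boldsymbol a_2\in\mathbb F_q^K$, with supports $\mathcal K_1,\mathcal K_2$ and span $\mathcal B$. The rates are achievable if, for all $k\in\mathcal K_1$ and $j\in\mathcal K_2$,*
$$
\begin{aligned}
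R_k&<H(U_k)-\min_{\boldsymbol b\in\mathcal B\setminus\{\mathbf 0\}}\max\{H(W_{\boldsymbol b}|Y),\,H(W_{\mathcal B}|Y,W_{\boldsymbol b})\},\\
R_j&<H(U_j)-H(W_{\boldsymbol a_2}|Y,W_{\boldsymbol a_1}),\\
R_k+R_j&<H(U_k)+H(U_j)-H(W_{\mathcal B}|Y),
\end{aligned}
$$
*or if the same holds with $\boldsymbol a_1$ and $\boldsymbol a_2$ exchanged.*

These are the inequalities of [1] with the mutual informations expanded, since $W_{\mathcal B}$ and $(W_{\boldsymbol a_1},W_{\boldsymbol a_2})$ determine each other.

**Theorem 5 (Multiple access).** *For rate pairs in $\mathcal R_{\mathsf{LMAC}}$, the codes constructed for Theorems 1–3 also allow both messages to be recovered.*

We derive all five theorems from one statement, which is no harder to prove than its special cases. It includes a time-sharing variable $T$. The reader interested only in Theorem 1 may take $T$ to be constant.

**Theorem 6 (Subspace criterion).** *Let $U_1,\dots,U_K\in\mathbb F_q$ be conditionally independent given $T$. Let $X_k=x_k(U_k,T)$ and $Z=(Y,T)$. Suppose that*
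$$\rho_k:=H(U_k|T)-R_k>0\quad\text{for all }k,$$
*and put $\rho(\boldsymbol b)=\min\{\rho_k:b_k\neq0\}$ for $\boldsymbol b\ne\mathbf 0$. Let $\mathcal B\subseteq\mathbb F_q^K$ be a subspace containing the rows of $\mathsf A$. The rates are achievable if, for every subspace $\mathcal C\subsetneq\mathcal B$, there are $\boldsymbol b_1,\dots,\boldsymbol b_d\in\mathcal B$, linearly independent modulo $\mathcal C$, such that*
$$H(W_{\mathcal B}|Z,W_{\mathcal C})<\sum_{i=1}^d\rho(\boldsymbol b_i).\tag{2}$$

## IV. Compute–Forward with Fixed Syndromes

### A. Overview

Consider first a single user. A little more than $nH(U|Y)$ bits of parity checks suffice to recover an i.i.d. sequence $U^n$ from $Y^n$. Without $Y^n$, these checks leave about $n(H(U)-H(U|Y))$ bits of $U^n$ undetermined. If their values are fixed in advance, the remaining freedom can carry a message.

In the same way, a user of rate $R_k$ can afford about $n\rho_k$ bits of checks. If all users take their checks from the top of one matrix, the receiver knows about $n\rho(\boldsymbol b)$ bits of checks on $W_{\boldsymbol b}^n$. Condition (2) says that these suffice to eliminate the wrong candidates that agree with the truth exactly on $\mathcal C$.

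### B. Code Construction

Assume the hypotheses of Theorem 6. There are finitely many subspaces $\mathcal C$, so we can fix $0<\delta<\min_k\rho_k$ such that the two sides of (2) always differ by more than $K\delta$. Set
$$r_k=\left\lfloor \frac{n(\rho_k-\delta)}{\log q}\right\rfloor\le n .$$
Let $\mathbf H$ be uniform on $\mathbb F_q^{n\times n}$, and let $\mathbf H_r$ denote its first $r$ rows.

**Source experiment.** Independently of $\mathbf H$, draw $(T^n,U_1^n,\dots,U_K^n,Y^n)$ as $n$ i.i.d. copies of $(T,U_1,\dots,U_K,Y)$. Define
$$S_k=\mathbf H_{r_k}U_k^n,\qquad \Theta=(\mathbf H,T^n,S_1,\dots,S_K).$$
Given $(\mathbf H,T^n)$, the sequences $U_k^n$ are independent and $S_k$ is a function of $U_k^n$ alone. Hence the $U_k^n$ remain independent given $\Theta$, with pmfs
$$\mu_k(u_k^n)=\frac{p(u_k^n|T^n)\,\mathbf 1\{\mathbf H_{r_k}u_k^n=S_k\}}{p(S_k|\mathbf H,T^n)}.\tag{3}$$

**Codebook generation.** Draw $\Theta$ as above and reveal it to all terminals as part of the code. Given $\Theta$, draw all codewords $U_k^n(m)\sim\mu_k$, $m\in[1:2N_k]$, $k\in[1:K]$, independently. Half of them will be discarded later.

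**Encoding.** To send $m_k$, user $k$ applies $x_k$ symbol by symbol to $(U_k^n(m_k),T^n)$.

The construction has the following property.

> **(P)** For every message tuple, the joint law of $\Theta$, the transmitted codewords, and the channel output equals the law of $(\Theta,U_1^n,\dots,U_K^n,Y^n)$ in the source experiment.

Indeed, in both cases the $K$ sequences have conditional pmf $\prod_k\mu_k$ given $\Theta$, and they pass through the same channel.

## V. Proof of Theorem 6

**Decoding.** For a tuple $u=(u_1^n,\dots,u_K^n)$, write $w_{\boldsymbol b}(u)=\sum_kb_ku_k^n$ and $w_{\mathcal B}(u)=(w_{\boldsymbol b}(u):\boldsymbol b\in\mathcal B)$. Among all tuples with $\mathbf H_{r_k}u_k^n=S_k$ for every $k$, the decoder picks one that maximizes $p(w_{\mathcal B}(u)|Z^n)$, and it outputs $w_{\mathcal B}(u)$. Here $p(\cdot|Z^n)$ is the conditional pmf of $W^n_{\mathcal B}$ in the source experiment. The decoder uses only $\Theta$ and $Y^n$.

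**Error analysis.** The first lemma will give injectivity, and the second gives reliability.

**Lemma 1.** *For each $k$ and $m$, the probability that $U_k^n(m)=U_k^n(m')$ for some $m'\ne m$ tends to zero.*

*Proof.* Given $\Theta$ and $U_k^n(m)$, the probability is at most $2N_k\,\mu_k(U_k^n(m))$. By (P) and the law of large numbers,
$$p(U_k^n(m)|T^n)\le2^{-n(H(U_k|T)-\delta/2)}$$
outside an event of probability $o(1)$. Also $\mathsf E[1/p(S_k|\mathbf H,T^n)]\le q^{r_k}$, because $S_k$ takes at most $q^{r_k}$ values. By (3), the probability in question is therefore at most
$$o(1)+2N_k\,2^{-n(H(U_k|T)-\delta/2)}\,q^{r_k}\le o(1)+4\cdot2^{-n\delta/2}.\qquad\blacksquare$$

**Lemma 2.** *The probability of a decoding error, averaged over the ensemble, tends to zero.*

*Proof.* By (P), we may work in the source experiment. Condition on $(U_1^n,\dots,U_K^n,Z^n)$, which leaves $\mathbf H$ uniform. Call a value $w$ of the map $w_{\mathcal B}(\cdot)$ a *rival* if
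$$w\ne W_{\mathcal B}^n\quad\text{and}\quad p(w|Z^n)\ge p(W_{\mathcal B}^n|Z^n).$$
The set of rivals does not depend on $\mathbf H$. The true tuple satisfies the checks, so the decoder errs only if it outputs a rival.

For a rival $w$, the map $\boldsymbol b\mapsto e_{\boldsymbol b}:=w_{\boldsymbol b}-W_{\boldsymbol b}^n$ is linear and nonzero on $\mathcal B$. Its kernel is thus a subspace $\mathcal C\subsetneq\mathcal B$. Fix $\mathcal C$, and take $\boldsymbol b_1,\dots,\boldsymbol b_d$ from (2).

First we count the rivals with kernel $\mathcal C$. They all agree with $W^n_{\mathcal B}$ on $\mathcal C$, so their conditional probabilities sum to at most $p(W_{\mathcal C}^n|Z^n)$. Their number is therefore at most
$$\frac{p(W_{\mathcal C}^n|Z^n)}{p(W_{\mathcal B}^n|Z^n)}=\frac1{p(W_{\mathcal B}^n|Z^n,W_{\mathcal C}^n)}.\tag{4}$$

Next we bound the probability that a given one of them is output. In that event $e_{\boldsymbol b}=\sum_kb_k(u_k^n-U_k^n)$ for some tuple $u$ with $\mathbf H_{r_k}(u_k^n-U_k^n)=0$ for all $k$. Consequently
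$$\mathbf H_{r(\boldsymbol b_i)}\,e_{\boldsymbol b_i}=0\quad\text{for all }i,\qquad\text{where } r(\boldsymbol b)=\min\{r_k:b_k\ne0\}.$$
The vectors $e_{\boldsymbol b_i}$ are linearly independent, because the $\boldsymbol b_i$ are independent modulo the kernel. So the vectors $\mathbf He_{\boldsymbol b_i}$ are independent and uniform, and the displayed equations hold with probability
$$q^{-\sum_ir(\boldsymbol b_i)}\le q^K\,2^{-n(\sum_i\rho(\boldsymbol b_i)-K\delta)}.\tag{5}$$

Combine (4) and (5) by the union bound and remove the conditioning. A rival with kernel $\mathcal C$ is output with probability at most
$$\mathsf E\min\left\{1,\ \frac{q^K\,2^{-n(\sum_i\rho(\boldsymbol b_i)-K\delta)}}{p(W_{\mathcal B}^n|Z^n,W_{\mathcal C}^n)}\right\}.$$
By the law of large numbers, $-\frac1n\log p(W_{\mathcal B}^n|Z^n,W_{\mathcal C}^n)$ converges in probability to $H(W_{\mathcal B}|Z,W_{\mathcal C})$. This limit is less than $\sum_i\rho(\boldsymbol b_i)-K\delta$, so the expectation tends to zero. Summing over the finitely many $\mathcal C$ proves the lemma. $\blacksquare$

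**Expurgation.** For a realization of the code, let $P_e$ be its average error probability, and let $F_k$ be the fraction of user $k$'s messages whose codeword is repeated. By the two lemmas, some realization has $P_e+\sum_kF_k\le\epsilon_n$, where $\epsilon_n\to0$. Once $\epsilon_n\le1/2$, each user can keep $N_k$ messages with distinct codewords. A fraction $2^{-K}$ of the message tuples remains, so the same decoder has average error probability at most $2^K\epsilon_n$. This proves Theorem 6. $\blacksquare$

*Remark 1.* The assumption $\rho_k>0$ can be dropped. If $b_k\ne0$ for some $\boldsymbol b\in\mathcal B$, it already follows from (2) with $\mathcal C=\{\boldsymbol b\in\mathcal B:b_k=0\}$. So a user with $\rho_k\le0$ enters no desired combination. For such a user, set $r_k=0$ and ignore $\rho_k$ when choosing $\delta$. Omit $F_k$ from the expurgation, keep any $N_k$ of the user's channel input sequences, and label them with arbitrary distinct elements of $\mathbb F_q^n$.

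*Remark 2.* Apart from the choice of a small $\delta$, the ensemble depends on neither the channel nor $\mathcal B$. By adding error probabilities, one code therefore serves any finite set of receivers that each satisfy (2). Power constraints are met in the same step. If $\mathsf E X_k^2<P_k$, then by (P) a vanishing expected fraction of the codewords have energy above $nP_k$, and these can be counted in $F_k$.

## VI. Proofs of Theorems 1, 2, and 4

When $\mathcal B$ is a plane, the hypothesis of Theorem 6 follows from three inequalities.

**Lemma 3.** *Let $\boldsymbol a_1,\boldsymbol a_2$ be a basis of $\mathcal B$, and let $\boldsymbol b\in\mathcal B$ be nonzero. Condition (2) can be met for every $\mathcal C\subsetneq\mathcal B$ if*
$$
\begin{aligned}
\rho(\boldsymbol a_1)&>\max\{H(W_{\boldsymbol b}|Z),\,H(W_{\mathcal B}|Z,W_{\boldsymbol b})\},\\
\rho(\boldsymbol a_2)&>H(W_{\boldsymbol a_2}|Z,W_{\boldsymbol a_1}),\\
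\rho(\boldsymbol a_1)+\rho(\boldsymbol a_2)&>H(W_{\mathcal B}|Z).
\end{aligned}\tag{6}
$$

*Proof.* For $\mathcal C=\{\mathbf 0\}$, use $\boldsymbol a_1,\boldsymbol a_2$ and the third inequality. For $\mathcal C=\operatorname{span}(\boldsymbol a_1)$, use $\boldsymbol a_2$ and the second. For any other line $\mathcal C$, use $\boldsymbol a_1$ and the first. Indeed, if $\boldsymbol b\in\mathcal C$, the left side of (2) equals $H(W_{\mathcal B}|Z,W_{\boldsymbol b})$. If $\boldsymbol b\notin\mathcal C$, then $W_{\boldsymbol b}$ and $W_{\mathcal C}$ determine $W_{\mathcal B}$, so the left side is at most $H(W_{\boldsymbol b}|Z)$. $\blacksquare$

### A. Proof of Theorem 1

Theorem 6 with $\mathcal B=\operatorname{span}(\boldsymbol a)$ shows that $W_{\boldsymbol a}^n$ can be decoded if
$$\min\{\rho_1,\rho_2\}>H(W_{\boldsymbol a}|Z).\tag{7}$$
Theorem 6 and Lemma 3, with the standard basis of $\mathcal B=\mathbb F_q^2$, show that both codewords can be decoded if, for some $\boldsymbol b\ne\mathbf 0$,
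$$
\begin{aligned}
\rho_1&>\max\{H(W_{\boldsymbol b}|Z),\,H(U_1,U_2|Z,W_{\boldsymbol b})\},\\
\rho_2&>H(U_2|Z,U_1),\\
\rho_1+\rho_2&>H(U_1,U_2|Z).
\end{aligned}\tag{8}
$$

Now take $T$ constant. Then (7) describes $\mathcal R_{\mathsf{CF}}(\boldsymbol a)$. The $U_k$ are independent and affect $Y$ only through the $X_k$, so
$$
\begin{aligned}
I(X_2;Y|X_1)&=H(U_2)-H(U_2|Y,U_1),\\
I(X_1,X_2;Y)&=H(U_1)+H(U_2)-H(U_1,U_2|Y),\\
I(X_1,X_2;Y)-I_{\mathsf{CF},2}(\boldsymbol b)&=H(U_1)-H(U_1,U_2|Y,W_{\boldsymbol b}).
\end{aligned}
$$
Thus (8) is exactly (1). Exchanging the users gives $\mathcal R_{\mathsf{LMAC},2}$. $\blacksquare$

### B. Proof of Theorem 2

We show that (7) and (8), with or without time-sharing, remain sufficient when the $U_k$ are bounded integers and combinations are taken over $\mathbb Z$.

Given $\boldsymbol a$ and $\boldsymbol b$, choose a prime $q$ such that $(-q/2,q/2)$ contains their entries and all possible values of $U_1,U_2,W_{\boldsymbol a},W_{\boldsymbol b}$. Reduction modulo $q$ is injective on the integers in this interval. It therefore preserves every entropy in (7) and (8), and it leaves $\boldsymbol a$ and $\boldsymbol b$ nonzero.

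Use the resulting code over $\mathbb F_q$. By (3), its codeword symbols are residues of possible values of the $U_k$. They lift uniquely to those integers, and the decoded residues determine the desired integer sequences. For constant $T$, the identities in Section VI-A again give the stated region. $\blacksquare$

### C. Proof of Theorem 4

Take $T$ constant, and let $\boldsymbol b$ attain the minimum in the statement. Choose $k\in\mathcal K_1$ and $j\in\mathcal K_2$ with $\rho_k=\rho(\boldsymbol a_1)$ and $\rho_j=\rho(\boldsymbol a_2)$. The three hypotheses then become (6), so Theorem 6 applies. Users outside $\mathcal K_1\cup\mathcal K_2$ are covered by Remark 1. $\blacksquare$

*Remark 3.* Theorem 6 also implies the general result [6, Theorem 1]. For each $\mathcal C\subsetneq\mathcal B$, the hypothesis there supplies a matrix whose rows form a basis of $\mathcal B$ modulo $\mathcal C$, such that
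$$\sum_{k\in\mathcal T}\rho_k>H(W_{\mathcal B}|Y,W_{\mathcal C})$$
whenever the columns indexed by $\mathcal T$ form a nonsingular square matrix. Order the columns by increasing $\rho_k$ and reduce the matrix to row echelon form, with rows $\boldsymbol b_i$. Each $\rho(\boldsymbol b_i)$ equals $\rho_k$ at the pivot column $k$ of that row. Taking $\mathcal T$ to be the set of pivot columns gives (2).

## VII. Proofs of Theorems 3 and 5

We code on the integer part of $\nu U_k$, for large $\nu$, and use the remainder as the time-sharing variable. The law of the channel input is unchanged, so no continuity of the channel is required.

### A. Proof of Theorem 3

We use two classical facts. Let $V$ be a real random variable with a density, with $h(V)$ and $H(\lfloor V\rfloor)$ finite, and let $J$ be any random variable. As $\nu\to\infty$ through powers of two,

- $H(\lfloor\nu V\rfloor)-\log\nu\to h(V)$, by Rényi [16, Theorem 1];
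- $I(\lfloor\nu V\rfloor;J)\to I(V;J)$, because the dyadic partitions refine one another and generate the Borel sets [17, Ch. 7].

Subtracting gives
$$H(\lfloor\nu V\rfloor\,|\,J)-\log\nu\ \to\ h(V|J):=h(V)-I(V;J)\in[-\infty,\infty).\tag{9}$$
This applies to $V=W_{\boldsymbol v}$ for every nonzero $\boldsymbol v\in\mathbb Z^2$. Given $\lceil U_1\rfloor$ and $\lceil U_2\rfloor$, the variable $\lfloor W_{\boldsymbol v}\rfloor$ takes boundedly many values, so $h(W_{\boldsymbol v})\le H(\lfloor W_{\boldsymbol v}\rfloor)<\infty$. By independence, $h(W_{\boldsymbol v})\ge h(v_kU_k)>-\infty$ whenever $v_k\ne0$.

**Step 1: Entropy form of the region.** The quantities $I_{\mathsf{CF},k}$ are unchanged when a vector is divided by its gcd, and $W_{\boldsymbol a/\gcd(\boldsymbol a)}$ determines $W_{\boldsymbol a}$. So assume $\gcd(\boldsymbol a)=\gcd(\boldsymbol b)=1$. Put $\sigma_k=h(U_k)-R_k$. Then $\mathcal R_{\mathsf{CF}}(\boldsymbol a)$ is described by
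$$\min\{\sigma_1,\sigma_2\}>h(W_{\boldsymbol a}|Y).\tag{10}$$
Choose $\boldsymbol c\in\mathbb Z^2$ with $b_1c_2-b_2c_1=1$. The map $(U_1,U_2)\mapsto(W_{\boldsymbol b},W_{\boldsymbol c})$ preserves volume, so the chain rule gives
$$I(X_1,X_2;Y)=h(U_1)+h(U_2)-h(W_{\boldsymbol b}|Y)-h(W_{\boldsymbol c}|Y,W_{\boldsymbol b}).$$
Hence (1) reads
$$
\begin{aligned}
\sigma_1&>\max\{h(W_{\boldsymbol b}|Y),\,h(W_{\boldsymbol c}|Y,W_{\boldsymbol b})\},\\
\sigma_2&>h(U_2|Y,U_1),\\
\sigma_1+\sigma_2&>h(W_{\boldsymbol b}|Y)+h(W_{\boldsymbol c}|Y,W_{\boldsymbol b}).
\end{aligned}\tag{11}
$$
(If $h(W_{\boldsymbol b}|Y)=-\infty$, the difference in (1) has the form $\infty-\infty$, and we take (11) as its meaning.)

**Step 2: Splitting the inputs.** For a large $\tau$, let $E_k=\{|U_k|\le\tau\}$ and define
$$Q_k=\lfloor\nu U_k\rfloor\,\mathbf 1_{E_k},\qquad T_k=\nu U_k-Q_k,\qquad T=(T_1,T_2).$$
The $Q_k$ are bounded integers, conditionally independent given $T$, and $X_k=x_k((Q_k+T_k)/\nu)$. Section VI-B therefore applies with $Q_k$ in place of $U_k$ and with $\rho_k=H(Q_k|T)-R_k$.

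A code for the $Q_k$ gives real codewords $u_k^n(m)=(Q_k^n(m)+T_k^n)/\nu$. These are distinct, since $T^n$ is a fixed part of the code. For the same reason, a combination of the integer codewords determines the corresponding combination of the real ones. It remains to verify (7) or (8) for the $Q_k$.

**Step 3: Comparing entropies.** On $E_k$, the variables $Q_k$ and $T_k$ are the integer and fractional parts of $\nu U_k$. Thus
$$h(\nu U_k|E_k)=h(T_k|E_k)+H(Q_k|T_k,E_k),\qquad h(T_k|E_k)\le0,$$
and so
$$H(Q_k|T)=H(Q_k|T_k)\ge\mathsf P(E_k)\,H(Q_k|T_k,E_k)\ge\mathsf P(E_k)\bigl(h(U_k|E_k)+\log\nu\bigr).$$
If $f_k$ is the density of $U_k$, then
$$\mathsf P(E_k)\,h(U_k|E_k)=-\int_{-\tau}^{\tau}f_k\log f_k+\mathsf P(E_k)\log\mathsf P(E_k),$$
which tends to $h(U_k)$ as $\tau\to\infty$. Therefore, for each fixed $\nu$,
$$\liminf_{\tau\to\infty}\rho_k\ge\sigma_k+\log\nu.\tag{12}$$

For the upper bounds, write $Q_{\boldsymbol v}=v_1Q_1+v_2Q_2$ for $\boldsymbol v\in\mathbb Z^2$. We have $\nu W_{\boldsymbol v}=Q_{\boldsymbol v}+v_1T_1+v_2T_2$, with $Q_{\boldsymbol v}$ an integer. Given $T$, each of $Q_{\boldsymbol v}$, $\lfloor\nu W_{\boldsymbol v}\rfloor$, and $W_{\boldsymbol v}$ thus determines the other two. Hence
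$$
\begin{aligned}
H(Q_{\boldsymbol v}|Z)&\le H(\lfloor\nu W_{\boldsymbol v}\rfloor\,|\,Y),\\
H(Q_{\boldsymbol v}|Z,Q_{\boldsymbol v'})&\le H(\lfloor\nu W_{\boldsymbol v}\rfloor\,|\,Y,W_{\boldsymbol v'}).
\end{aligned}\tag{13}
$$
The right sides do not depend on $\tau$. These bounds cover every entropy on the right of (7) and (8), because
$$H(Q_1,Q_2|Z,Q_{\boldsymbol b})=H(Q_{\boldsymbol c}|Z,Q_{\boldsymbol b}),\qquad H(Q_1,Q_2|Z)=H(Q_{\boldsymbol b}|Z)+H(Q_{\boldsymbol c}|Z,Q_{\boldsymbol b}).$$

By (9), we can fix $\nu$ so large that the strict inequalities (10), or (11), still hold when each $h(V|J)$ on the right is replaced by $H(\lfloor\nu V\rfloor|J)-\log\nu$. Then (12) and (13) give (7), or respectively (8), for all large $\tau$, since the terms $\log\nu$ cancel. The region $\mathcal R_{\mathsf{LMAC},2}$ follows by exchanging the users. $\blacksquare$

### B. Proof of Theorem 5

In each of the three settings, pairs in $\mathcal R_{\mathsf{LMAC}}$ were achieved through (8) or its mirror image. The decoder then recovers both codewords, and by injectivity both messages. $\blacksquare$

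## VIII. Concluding Remarks

The compute–forward theorems of [1] follow from a Körner–Marton source code with its syndromes fixed in advance. As in [1], the codebooks lie in cosets of nested linear codes, here the kernels of the matrices $\mathbf H_{r_k}$. The simplification comes from sampling the cosets and the codewords according to the input distribution itself.

Because the ensemble differs from the multicoding ensemble, the argument does not reprove statements specific to the latter, such as the Markov lemma of [1] or the converse of [7]. It also labels the codewords without linear structure, which the problem statement permits. Applications that need each message to be a linear function of its codeword would require a further step.
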